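\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}

\title{Graphs derived from several trees:\\ boxes and orthogonal decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A triangle-free intersection graph of $n$ axis-parallel boxes in $\RR^d$
  has chromatic number $O((\log n)^{d-2})$, while the known constructions
  stay below $\log n$ in every fixed dimension. We prove that the exponent
  must grow linearly with the dimension: the chromatic number can be as
  large as $\Omega((\log n/\log\log n)^{\lfloor d/3\rfloor-1})$, and so can
  the ratio between $n$ and the size of a largest stable set.

  The construction extends the description of Burling graphs by Pournajafi
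  and Trotignon, in which every vertex chooses a branch of a tree. With the
  same tools, we disprove a conjecture of Felsner, Joret, Micek, Trotter and
  Wiechert on spaghetti tree-decompositions, and show that the largest
  chromatic number in their setting is $\Theta(\log n/\log\log n)$. For
  arbitrary tree-decompositions, it is $\Theta(\log n)$.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. We write $\chi(G)$ for the chromatic
number of a graph $G$ and $\alpha(G)$ for the maximum size of a stable set.
A \emph{box} in $\RR^d$ is a product of $d$ closed intervals. Let $f_d(n)$
be the largest chromatic number of a triangle-free intersection graph of $n$
boxes in $\RR^d$.

Asplund and Gr\"unbaum~\cite{AG} showed in 1960 that $f_2$ is bounded. Five
years later, Burling~\cite{Burling} showed that $f_3$ is not, and his graphs
give $f_3(n)=\Omega(\log\log n)$. In the other direction, cutting repeatedly
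along median hyperplanes gives $f_d(n)=O((\log n)^{d-2})$. Very recently,
Tomon~\cite{Tomon26} almost closed the gap in dimension three by proving that
$f_3(n)=\Omega(\log n/\log\log n)$. His graphs have no stable set of linear
size, which answers a question of Walczak~\cite{Walczak}.

This leaves open the role of the dimension. The upper bound pays a factor
$\log n$ for each additional coordinate. When the clique number is allowed to
grow with $n$, such factors are known to be essentially
necessary~\cite{Tomon23}. For triangle-free graphs, as far as we know, no
lower bound above $\log n$ was available in any fixed dimension, so that
$f_d(n)=O_d(\log n)$ was still possible. Our main result
(Theorem~\ref{th:boxes}) is that for every fixed $d\geq 6$,
\[
  f_d(n)=\Omega\left(\Bigl(\frac{\log n}{\log\log n}\Bigr)^{\lfloor d/3\rfloor-1}\right).
\]
So, no power of $\log n$ is an upper bound in all dimensions, and the right
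exponent is $\Theta(d)$. The bound improves on~\cite{Tomon26} for every
$d\geq 9$. We do not determine the exact exponent.

Our starting point is the work of Pournajafi and
Trotignon~\cite{PT1,PT2}. They describe Burling graphs as \emph{derived
graphs}: the vertices sit in a rooted tree, each of them chooses a branch,
and its out-neighbors are the vertices on that branch. We let every vertex
choose a branch in each of several trees.

In Section~\ref{sec:notation}, we fix the terminology.

In Section~\ref{sec:derived}, we define graphs derived from $r$ trees and
represent them by boxes in $\RR^{3r}$. The passage from branches to
rectangles is the known representation of max point-tolerance
graphs~\cite{MPT}. We then describe the branches and intervals used in the
rest of the paper.

In Section~\ref{sec:boxes}, we prove the main result. The new point is a
cancellation between branches and intervals. It lets us connect every two
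members of a large family of shapes of boxes, and keep all these connections
sparse. Boxes defined by prefixes of digits are a classical tool, used for
instance in~\cite{Tomon23}, and our point set is a relative of the digital
nets of discrepancy theory~\cite{Niederreiter}. Our vertices are pairs made
of a point and a shape, in the spirit of the graphs that Suk and
Tomon~\cite{ST} define on point-line incidences.

In Section~\ref{sec:orthogonal}, we turn to graphs with a tree-decomposition
and a path-decomposition whose bags have bounded intersections. Answering a
question from~\cite{DJMNW}, Felsner, Joret, Micek, Trotter and
Wiechert~\cite{FJMTW} proved that Burling graphs are of this kind. Davies and
Petyt~\cite{DP} recently gave examples of large girth and large chromatic
number. It is conjectured in~\cite{FJMTW} that the chromatic number becomes
bounded when the tree-decomposition is \emph{spaghetti}, meaning that every
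vertex occupies a branch. We know of no published counter-example, although a
qualitative one may be known to specialists. We show that the conjecture is
false and find the exact order of growth, both with the spaghetti condition
(Theorem~\ref{th:spaghetti}) and without it (Theorem~\ref{th:general}).

The following questions remain open.

\begin{question}
  What is the infimum of the numbers $c$ such that $f_d(n)=O((\log n)^c)$?
  Is it larger than $1$ for $d=4$?
\end{question}

\begin{question}
  Does the upper bound $O(\log n/\log\log n)$ of
  Theorem~\ref{th:spaghetti} extend to all triangle-free intersection graphs
  of boxes in $\RR^3$?
\end{question}

\section{Notation}
\label{sec:notation}

Logarithms are in base $2$ unless a base is shown. Constants in asymptotic
notation may depend on the parameters $d$, $r$ and $k$. Two sets \emph{meet}
if their intersection is not empty.

\subsection*{Notation for trees}

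We say \emph{node} for a vertex of a tree. In a rooted tree, every node counts
as its own ancestor and descendant. Following~\cite{PT2}, a \emph{branch} is a
non-empty path in which each node is the parent of the next one. Its first
node is its \emph{start} and its last node is its \emph{end}. Two branches
meet if and only if the start of one of them lies on the other. We use the
Helly property: subtrees of a tree that pairwise meet have a common node.

A \emph{tree-decomposition} of a graph $G$ is a tree together with a non-empty
subtree for each vertex of $G$, such that the subtrees of adjacent vertices
meet. The \emph{bag} of a node is the set of vertices whose subtree contains
it. It is a \emph{path-decomposition} if the tree is a path, and it is
\emph{spaghetti} if the tree is rooted and all the subtrees are branches. Two
tree-decompositions of $G$ are \emph{$k$-orthogonal} if every bag of the
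first shares at most $k$ vertices with every bag of the second.

\subsection*{Notation for words}

An \emph{alphabet} $A$ is a finite linearly ordered set. The letters of a word
$x\in A^h$ are $x_0,\dots,x_{h-1}$, and $x|j$ is the prefix
$x_0\dots x_{j-1}$. So, $x_j$ is the letter that follows $x|j$.

\section{Graphs derived from several trees}
\label{sec:derived}

A graph $G$ is \emph{$r$-derived} if there are rooted trees $T_1,\dots,T_r$
and, for each vertex $v$ and each $1\leq i\leq r$, a branch $B_i(v)$ of $T_i$
and a non-empty finite interval of integers $I_i(v)$, with the following
property. Distinct vertices $u$ and $v$ are adjacent if and only if, for
every $i$, $B_i(u)$ meets $B_i(v)$ and $I_i(u)$ meets $I_i(v)$.

If we think of a vertex as sitting at the start of its branch, the condition
on branches is the adjacency rule of~\cite{PT2}: one of the two vertices lies
on the branch chosen by the other. In~\cite{PT2}, triangles are avoided by
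restricting where a branch may go. Here, they will be avoided with the help
of the intervals.

\begin{lemma}
  \label{l:boxes}
  Every $r$-derived graph is an intersection graph of boxes in $\RR^{3r}$.
\end{lemma}

\begin{proof}
  Each $I_i$ takes one coordinate, so it is enough to represent a family of
  branches of a rooted tree by rectangles. Extend each branch by a new leaf of
  its own. This does not change which branches meet. Number the leaves in
  depth-first order, so that the leaves below any node form an interval.

  Consider a branch that ends at the leaf $p$ and let $[a,b]$ be the interval
  of leaves below its start. Represent it by $[a,p]\times[p,b]$. Two
  rectangles $[a,p]\times[p,b]$ and $[a',p']\times[p',b']$ meet if and only
  if $p'\in[a,b]$ and $p\in[a',b']$. This holds when the two branches have a
  common node. Conversely, if it holds, then both starts are ancestors of both
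  leaves, and the deeper start lies on both branches.
\end{proof}

\subsection*{Branches and intervals of words}

Fix an alphabet $A$ and an integer $h\geq 1$. We define a rooted tree on the
non-empty words of length at most $h$. If $a$ is not the least letter, the
parent of $wa$ is $wa^-$, where $a^-$ is the letter preceding $a$. If $a$ is
the least letter, the parent of $wa$ is $w$, except that $wa$ is the root when
$w$ is empty. For $y\in A^h$ and $0\leq j<h$, let $B(y,j)$ be the branch from
$y|(j+1)$ to $y$. Explicitly,
\[
  B(y,j)=\{y|(j+1)\}\cup\{(y|\ell)\,a:\ j<\ell<h,\ a\leq y_\ell\}.
\]

Now add to $A$ a new largest letter $\infty$, and number the words of length
$h$ over $A\cup\{\infty\}$ in lexicographic order. For $x\in A^h$ and
$0\leq j<h$, let $I(x,j)$ be the set of those words that begin with $x|j$
followed by a letter larger than $x_j$. This is a non-empty interval.

\begin{lemma}
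  \label{l:words}
  Let $x,x',y,y'\in A^h$ and $0\leq j\leq j'<h$.
  \begin{enumerate}[label=(\roman*)]
  \item If $j=j'$, then $I(x,j)$ meets $I(x',j')$ if and only if
    $x|j=x'|j$.
  \item If $j<j'$, then $I(x,j)$ meets $I(x',j')$ if and only if
    $x|j=x'|j$ and $x_j<x'_j$.
  \item If $j=j'$, then $B(y,j)$ meets $B(y',j')$ if and only if
    $y|(j+1)=y'|(j+1)$.
  \item If $j<j'$, then $B(y,j)$ meets $B(y',j')$ if and only if
    $y|j'=y'|j'$ and $y'_{j'}\leq y_{j'}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In (i), the condition is clearly necessary, and when it holds, both
  intervals contain the words beginning with $(x|j)\infty$. Statement (ii)
  holds because all the words in $I(x',j')$ begin with $x'|(j+1)$.

  Statement (iii) holds because $y|(j+1)$ is a node of $B(y,j)$ and a prefix
  of all its nodes. In (iv), the start of $B(y,j)$ is too short to be a node
  of $B(y',j')$. So, the branches meet exactly when
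  $y'|(j'+1)\in B(y,j)$, which is the stated condition.
\end{proof}

Observe that intervals that meet force two words to agree on $\min(j,j')$
letters, while branches that meet force them to agree on $\max(j,j')$ letters.
These numbers add up to $j+j'$. This is the cancellation mentioned in the
introduction.

\subsection*{Stable sets}

\begin{lemma}
  \label{l:stable}
  Let $G$ be a graph with vertex set $P\times S$ and let $\varepsilon>0$.
  Suppose that for all distinct $s,s'\in S$, every subset of $P$ with more
  than $\varepsilon|P|$ elements contains $p$ and $p'$ such that $(p,s)$ is
  adjacent to $(p',s')$. Then $\alpha(G)\leq(1+\varepsilon|S|^2/2)|P|$.
\end{lemma}

\begin{proof}
  Let $U$ be a stable set and put $U_s=\{p:(p,s)\in U\}$. By assumption,
  $|U_s\cap U_{s'}|\leq\varepsilon|P|$ when $s\neq s'$. If $p$ lies in $u_p$
  of the sets $U_s$, then $u_p\leq 1+\binom{u_p}{2}$. Summing over $p$ gives
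  $|U|\leq|P|+\binom{|S|}{2}\varepsilon|P|$.
\end{proof}

\section{Boxes in high dimension}
\label{sec:boxes}

Fix integers $r\geq 2$ and $t\geq 2$, and set
\[
  g=2r+1,\qquad \sigma=gt,\qquad h=\sigma+1,\qquad N=4\sigma+2r.
\]
A \emph{shape} is an $r$-tuple $s=(s_1,\dots,s_r)$ of non-negative multiples
of $g$ with sum $\sigma$. Let $S$ be the set of shapes. We have
\[
  |S|=\binom{t+r-1}{r-1}\geq\max\Bigl(r,\frac{t^{r-1}}{(r-1)!}\Bigr).
\]
By Bertrand's postulate, there is a prime $m$ with $3|S|^3<m\leq 6|S|^3$. We
identify the field $\FF$ of order $m$ with $\{0,\dots,m-1\}$. Our alphabet is
$A=\FF^2$, ordered lexicographically. A \emph{point} is an element of
$P=\FF^N$.

We will choose linear maps $x^1,\dots,x^r,y^1,\dots,y^r$ from $P$ to $A^h$.
Each letter of each of these maps is a pair of linear forms on $P$. We call
these forms the \emph{digits} of the letter, the first one being its
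\emph{leading digit}.

Given the maps, let $G$ be the $r$-derived graph on $P\times S$ defined by
\[
  I_i(p,s)=I(x^i(p),s_i)\qquad\text{and}\qquad B_i(p,s)=B(y^i(p),s_i).
\]

\subsection*{Choosing the digits}

Let $s$ and $s'$ be two shapes, possibly equal. Let $D(s,s')$ consist, for
each $i$, of the digits of the first $\min(s_i,s'_i)$ letters of $x^i$ and of
the first $\max(s_i,s'_i)$ letters of $y^i$. Then
\[
  |D(s,s')|=2\sum_{i=1}^r(s_i+s'_i)=4\sigma,
\]
whatever the shapes are. We say that $(p,s)$ and $(p',s')$ are
\emph{compatible} if $p$ and $p'$ agree on all the digits in $D(s,s')$. By
Lemma~\ref{l:words}, adjacent vertices of $G$ are compatible.

Let $E(s,s')$ consist of two further digits for each $i$:
\begin{itemize}
\item if $s_i=s'_i$, the two digits of the letter $y^i_{s_i}$;
\item if $s_i\neq s'_i$, the leading digits of the letters
  $x^i_{\min(s_i,s'_i)}$ and $y^i_{\max(s_i,s'_i)}$.
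\end{itemize}
So, $D(s,s')\cup E(s,s')$ consists of exactly $N$ digits.

\begin{lemma}
  \label{l:digits}
  The digits can be chosen so that the following statements hold.
  \begin{enumerate}[label=(\roman*)]
  \item For all $s,s'\in S$, the $N$ digits in $D(s,s')\cup E(s,s')$ are
    linearly independent.
  \item If $s,s',s''$ are distinct shapes and $p,p',p''$ are distinct points,
    then $(p,s)$, $(p',s')$ and $(p'',s'')$ are not pairwise compatible.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Choose all the digits independently and uniformly among the linear forms
  on $P$. For given $s$ and $s'$, statement (i) fails with probability at
  most $\sum_{j=0}^{N-1}m^{j-N}\leq 2/m$.

  Fix distinct shapes $s,s',s''$. Let $a_i\leq b_i\leq c_i$ be the numbers
  $s_i,s'_i,s''_i$ in non-decreasing order. The shapes $s$ and $s'$ are
  distinct and have the same sum, so each exceeds the other by at least $g$
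  in some coordinate. Hence,
  \begin{equation}
    \label{eq:gap}
    \sum_i a_i\leq\sigma-g,\qquad \sum_i c_i\geq\sigma+g,\qquad
    \sum_i(a_i+b_i+c_i)=3\sigma.
  \end{equation}

  Suppose that $(p,s)$, $(p',s')$ and $(p'',s'')$ are pairwise compatible. A
  point whose shape has $i$-th coordinate $c_i$ agrees with both other points
  on the first $c_i$ letters of $y^i$. All three points agree on the first
  $a_i$ letters of $x^i$. Moreover, the two points whose shapes have the
  largest $i$-th coordinates agree on the next $b_i-a_i$ letters of $x^i$.
  Set
  \[
    \lambda=2\sum_i(a_i+c_i)\qquad\text{and}\qquad\mu=2\sum_i(b_i-a_i).
  \]
  We have found $\lambda$ digits on which all three points agree, and $\mu$
  other digits on each of which a specified pair of points agree. These digits
  and pairs depend only on the shapes. By linearity, whether the agreements
  hold depends on the points only through $u=p'-p$ and $v=p''-p$.
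  From~\eqref{eq:gap},
  \[
    2\lambda+\mu=6\sigma+2\sum_i c_i\geq 8\sigma+2g,\qquad
    \lambda+\mu=6\sigma-2\sum_i a_i\geq 4\sigma+2g.
  \]

  Suppose first that $u$ and $v$ are linearly independent. Then the values of
  a random digit at $u$ and $v$ are independent and uniform. So, the
  agreements hold with probability $m^{-2\lambda-\mu}$. There are at most
  $m^{2N}$ such pairs $(u,v)$, and their total contribution is at most
  $m^{4r-2g}=m^{-2}$.

  Otherwise, since the three points are distinct, $u\neq 0$ and $v=\gamma u$
  for some $\gamma\notin\{0,1\}$. A digit then agrees on two of the points
  exactly when it vanishes at $u$. So, the agreements hold with probability
  $m^{-\lambda-\mu}$. There are at most $m^{N+1}$ such pairs $(u,v)$, and
  their total contribution is at most $m^{2r+1-2g}\leq m^{-2}$.

  Altogether, (i) or (ii) fails with probability at most
  \[
    \frac{2|S|^2}{m}+\frac{2|S|^3}{m^2}\leq\frac{3|S|^3}{m}<1.\qedhere
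  \]
\end{proof}

From now on, the digits are chosen as in Lemma~\ref{l:digits}.

\subsection*{Triangles and stable sets}

\begin{lemma}
  \label{l:triangle}
  The graph $G$ is triangle-free.
\end{lemma}

\begin{proof}
  Let $(p,s)$ and $(p',s')$ be adjacent. If $s=s'$, then by
  Lemma~\ref{l:words}(i) and (iii), $p$ and $p'$ agree on all the digits in
  $D(s,s)\cup E(s,s)$. By Lemma~\ref{l:digits}(i), $p=p'$, which is
  impossible since adjacent vertices are distinct. So, $s\neq s'$ and
  $s_i<s'_i$ for some $i$. By Lemma~\ref{l:words}(ii), $x^i(p)\neq x^i(p')$,
  and therefore $p\neq p'$.

  A triangle would thus consist of three pairwise compatible vertices with
  distinct shapes and distinct points. This contradicts
  Lemma~\ref{l:digits}(ii).
\end{proof}

\begin{lemma}
  \label{l:alpha}
  We have $\alpha(G)\leq 2|V(G)|/|S|$.
\end{lemma}

\begin{proof}
  Fix distinct shapes $s$ and $s'$. By Lemma~\ref{l:digits}(i), the digits in
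  $D(s,s')\cup E(s,s')$ define a bijection $\varphi$ from $P$ to the grid
  $\Gamma=\{0,\dots,m-1\}^N$, which we view as a subset of $\mathbb Z^N$.
  Define $z\in\mathbb Z^N$ as follows. For each $i$ with $s_i<s'_i$, its
  entry is $+1$ at the digit of $x^i$ in $E(s,s')$, and $-1$ at the digit of
  $y^i$ in $E(s,s')$. For each $i$ with $s_i>s'_i$, these two signs are
  reversed. All other entries are $0$. So, $z$ has at least one and at most
  $2r$ non-zero entries.

  We claim that if $\varphi(p')=\varphi(p)+\ell z$ for an integer
  $\ell\geq 1$, then $(p,s)$ is adjacent to $(p',s')$. These two vertices are
  compatible, so it remains to check the conditions of Lemma~\ref{l:words} on
  the letters that follow the common prefixes. If $s_i=s'_i$, then $p$ and
  $p'$ agree on the letter $y^i_{s_i}$, as required. If $s_i<s'_i$, then
  comparing leading digits gives
  \[
    x^i_{s_i}(p)<x^i_{s_i}(p')\qquad\text{and}\qquad
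    y^i_{s'_i}(p')<y^i_{s'_i}(p),
  \]
  again as required. The case $s_i>s'_i$ is symmetric. This proves the claim.

  Partition $\Gamma$ into maximal arithmetic progressions of difference $z$.
  The first term of such a progression has a coordinate equal to $0$ where
  $z$ is $+1$, or a coordinate equal to $m-1$ where $z$ is $-1$. So, there are
  at most $2rm^{N-1}$ progressions, and any larger set of points contains two
  whose images lie in the same progression. By the claim,
  Lemma~\ref{l:stable} applies with $\varepsilon=2r/m$. Since
  $m>|S|^3\geq r|S|^2$, it gives $\alpha(G)\leq 2|P|=2|V(G)|/|S|$.
\end{proof}

\begin{theorem}
  \label{th:boxes}
  For every $d\geq 6$, there is a constant $C$ such that for all sufficiently
  large $n$, some triangle-free intersection graph $H$ of $n$ boxes in $\RR^d$
  satisfies
  \[
    \alpha(H)\leq Cn\Bigl(\frac{\log\log n}{\log n}\Bigr)^{\lfloor d/3\rfloor-1}.
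  \]
  In particular,
  $f_d(n)=\Omega\bigl((\log n/\log\log n)^{\lfloor d/3\rfloor-1}\bigr)$.
\end{theorem}

\begin{proof}
  Put $r=\lfloor d/3\rfloor$. The graph $G$ has $|S|m^N$ vertices, where
  $N=O(t)$ and both $|S|$ and $m$ are polynomial in $t$. So,
  $\log|V(G)|\leq C_0\,t\log t$ for some $C_0\geq 1$ depending only on $r$.
  Take $t=\lfloor\log n/(C_0\log\log n)\rfloor$, so that $|V(G)|\leq n$.

  Form the disjoint union of $\lceil n/|V(G)|\rceil$ copies of $G$, and let
  $H$ be an induced subgraph of it on $n$ vertices. By Lemma~\ref{l:boxes},
  $H$ is an intersection graph of boxes in $\RR^{3r}$, and hence in $\RR^d$.
  It is triangle-free by Lemma~\ref{l:triangle}. By Lemma~\ref{l:alpha},
  \[
    \alpha(H)\leq\frac{4n}{|S|}\leq\frac{4(r-1)!\,n}{t^{r-1}}.
  \]
  The last statement follows from $\chi(H)\geq n/\alpha(H)$.
\end{proof}

\section{Orthogonal decompositions}
\label{sec:orthogonal}

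The conjecture of~\cite{FJMTW} states that if a graph has a spaghetti
tree-decomposition and a path-decomposition that are $k$-orthogonal, then its
chromatic number is bounded by a function of $k$.

\subsection*{Spaghetti decompositions}

The graph in the next lemma is of the type considered in~\cite{ST}, for the
points and axis-parallel lines of a grid. What we need is that it is
$1$-derived. Together with Lemma~\ref{l:boxes}, this also yields the bound on
$f_3$ from~\cite{Tomon26}, for which we claim no novelty.

\begin{lemma}
  \label{l:grid}
  For every $t\geq 2$, there is a triangle-free $1$-derived graph on
  $t^{2t+1}$ vertices with chromatic number at least $t/2$.
\end{lemma}

\begin{proof}
  Let $A$ be an alphabet with $t^2$ letters. The vertices are the pairs
  $(p,j)$ with $p\in A^t$ and $0\leq j<t$. Give $(p,j)$ the interval $I(p,j)$
  and the branch $B(\bar p,t-1-j)$, where $\bar p$ is $p$ written backwards.

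  By Lemma~\ref{l:words}, distinct vertices with the same $j$ are not
  adjacent. For $j<j'$, the same lemma shows that $(p,j)$ and $(p',j')$ are
  adjacent if and only if $p$ and $p'$ differ only in position $j$ and
  $p_j<p'_j$.

  Suppose that $(p,j)$, $(p',j')$ and $(p'',j'')$ form a triangle, with
  $j<j'<j''$. Then $p'$ and $p''$ both agree with $p$ in position $j'$, so
  the last two vertices are not adjacent, a contradiction.

  For every $j$, a set of more than $|A|^{t-1}$ words contains two that differ
  only in position $j$. So, Lemma~\ref{l:stable} applies with
  $\varepsilon=t^{-2}$, and stable sets have at most $2|A|^t$ vertices out of
  $t|A|^t$.
\end{proof}

For the upper bound, we use the theorem of Asplund and Gr\"unbaum~\cite{AG}:
an intersection graph of axis-parallel rectangles with no clique on more than
$k$ vertices has chromatic number at most $4k^2$.

\begin{lemma}
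  \label{l:upper}
  Let $G$ be a graph on $n$ vertices with a spaghetti tree-decomposition and a
  path-decomposition that are $k$-orthogonal. Then for every integer
  $b\geq 2$,
  \[
    \chi(G)\leq 4k^2(b^2+\log_b n).
  \]
\end{lemma}

\begin{proof}
  Let $T$ be the rooted tree and $B(v)$ the branch of a vertex $v$. The
  \emph{weight} of a node $z$ is the number of vertices whose branch ends at a
  descendant of $z$. Nodes of weight $0$ lie on no $B(v)$, and we delete them.
  For each node that is not a leaf, select the edge to one child of maximum
  weight. The selected edges partition the nodes into branches, which we call
  \emph{heavy paths}. The weight of a heavy path is the weight of its start.

  Contracting the heavy paths gives a rooted tree $T'$. In $T'$, the weight of
  a child is at most half the weight of its parent. Also, the descendants of
  $Q$ at any fixed depth have total weight at most that of $Q$. The
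  \emph{rank} of a heavy path of weight $w$ is $\lfloor\log_b w\rfloor$. A
  \emph{cluster} is a maximal subtree of $T'$ on which the rank is constant.
  Weights in a cluster differ by a factor less than $b$. So, a cluster has at
  most $b$ levels, each with at most $b$ members.

  Define a graph $H$ on the heavy paths. Two of them are adjacent if they are
  in the same cluster. Moreover, $Q$ is adjacent to all the descendants of
  each child of $Q$ that has smaller rank than $Q$. A heavy path has fewer
  than $b^2$ neighbors of its own rank, and at most one neighbor of each
  larger rank. Coloring greedily by decreasing rank gives
  $\chi(H)\leq b^2+\log_b n$.

  The heavy paths that meet $B(v)$ form a branch of $T'$. Let $Q(v)$ be the
  last of them that is in the same cluster as the first. We claim that for
  every edge $uv$ of $G$, the paths $Q(u)$ and $Q(v)$ are equal or adjacent in
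  $H$. Up to symmetry, the start of $B(v)$ lies on $B(u)$. Let $R$ be the
  heavy path that contains it. If $R$ is in the cluster of $Q(u)$, then so is
  $Q(v)$. Otherwise, the heavy path that follows $Q(u)$ along $B(u)$ has
  smaller rank than $Q(u)$. It is an ancestor of $R$, and hence of $Q(v)$.
  This proves the claim.

  It remains to color $V_Q=\{v:Q(v)=Q\}$ with $4k^2$ colors, for each heavy
  path $Q$. To $v\in V_Q$, associate the rectangle that is the product of
  $B(v)\cap Q$ and the subpath of $v$ in the path-decomposition. By the Helly
  property, adjacent vertices of $V_Q$ get rectangles that meet. Rectangles
  that pairwise meet have a common point, so by orthogonality there are at
  most $k$ of them. Hence, $\chi(G[V_Q])\leq 4k^2$.
\end{proof}

\begin{theorem}
  \label{th:spaghetti}
  Let $k\geq 2$. Among graphs on $n$ vertices with a spaghetti
  tree-decomposition and a path-decomposition that are $k$-orthogonal, the
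  largest chromatic number is $\Theta(\log n/\log\log n)$.
\end{theorem}

\begin{proof}
  The branches and the intervals of a $1$-derived graph form a spaghetti
  tree-decomposition and a path-decomposition. The intersection of a bag of
  each is a clique, so they are $2$-orthogonal when the graph is
  triangle-free. The lower bound now follows from Lemma~\ref{l:grid}, after
  adding isolated vertices. The upper bound is Lemma~\ref{l:upper} with
  $b=\lceil(\log n)^{1/3}\rceil$.
\end{proof}

\subsection*{The general case}

We finish by showing that the spaghetti condition saves exactly a factor of
order $\log\log n$. The two cases in the proof below are those of Burling's
argument~\cite{Burling}. The gain in size comes from running many copies of
that argument on the same tree.

\begin{theorem}
  \label{th:general}
  Let $k\geq 2$. Among graphs on $n$ vertices with a tree-decomposition and a
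  path-decomposition that are $k$-orthogonal, the largest chromatic number is
  $\Theta(\log n)$.
\end{theorem}

\begin{proof}
  The upper bound is standard. Deleting some bag of the tree-decomposition
  leaves components with at most $n/2$ vertices. This bag induces a graph of
  pathwidth less than $k$, which is $k$-colorable. By induction,
  $k(1+\log n)$ colors are enough.

  For the lower bound, fix $h\geq 1$. For $0\leq j\leq h$, partition
  $\{1,\dots,2^h\}$ into intervals of $2^j$ integers, called
  \emph{$j$-blocks}. We build a graph $G$, an interval for each of its
  vertices, and a set of vertices $X(w,J)$ for each binary word $w$ of length
  $j$ and each $j$-block $J$. For $j=0$, the set $X(w,J)$ consists of one new
  vertex with interval $J$. Now let $w$ have length $j<h$, and let $J$ be a
  $(j+1)$-block with halves $J_0$ and $J_1$. Create a vertex $v$ with interval
  $J_0$, join it to all of $X(w,J_0)$, and set
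  \[
    X(w0,J)=X(w,J_0)\cup X(w,J_1),\qquad X(w1,J)=\{v\}\cup X(w,J_1).
  \]
  The graph $G$ has $2^h+h2^{h-1}$ vertices. The intervals form a
  path-decomposition of $G$, because by induction the members of $X(w,J)$ have
  pairwise disjoint intervals contained in $J$.

  Consider the tree of binary words of length at most $h$, and give $w$ the
  bag $X_w=\bigcup_J X(w,J)$. Subdivide each edge between $w$ and $w1$ by a
  node with bag $X_w\cup X_{w1}$. Each edge of $G$ lies in one of these last
  bags. A vertex of $X_w$ is either created for $w$ or inherited from the
  parent of $w$, so we obtain a tree-decomposition. An integer lies in at most
  two intervals from any one bag, so the two decompositions are
  $2$-orthogonal.

  Fix a proper coloring of $G$, and let $C(w,J)$ be the set of colors on
  $X(w,J)$. We claim that at each step of the construction,
  \[
    |C(w0,J)|+|C(w1,J)|\geq|C(w,J_0)|+|C(w,J_1)|+1.
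  \]
  We have $C(w0,J)\supseteq C(w,J_0)$ and $C(w1,J)\supseteq C(w,J_1)$. If
  $C(w,J_1)\not\subseteq C(w,J_0)$, the first inclusion is strict. Otherwise,
  the color of $v$ is not in $C(w,J_1)$, and the second one is strict.

  For each $j$, there are $2^h$ pairs $(w,J)$. By the claim, the average of
  $|C(w,J)|$ over these pairs increases by at least $1/2$ from $j$ to $j+1$.
  So, $\chi(G)\geq 1+h/2$. Taking the largest $h$ with $|V(G)|\leq n$ and
  adding isolated vertices completes the proof.
\end{proof}

\end{document}
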